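\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{tho}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\B}{\mathscr B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\curl}{curl}

\title{On the Optimal Decay in Time of a Rigid Body--Liquid System\\ with Data of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{1}

\begin{abstract}
We study a rigid body of arbitrary shape moving freely in an unbounded Navier--Stokes liquid. For every datum of finite energy we construct a weak solution satisfying the strong energy inequality, and we show that the kinetic energy of every such solution tends to zero. If the initial velocity is also in $L^q$, $q\in[1,2]$, then the $L^2$-norm of the velocity field and the translational and angular velocities of the body decay at least like $t^{-\frac3{2q}+\frac34}$, $t^{-\frac3{2q}}$ and $t^{-\frac3{2q}-\frac12}$, respectively. No smallness is required, and none of the three exponents can be improved.
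\end{abstract}

\section*{Introduction}

Consider a rigid body $\B$ surrounded by a Navier--Stokes liquid that occupies the rest of $\R^3$. No external force or torque is applied. Denote by $v$ the velocity of the liquid, by $\xi$ and $\omega$ the translational and angular velocities of $\B$, and by
$$
E(t):=\tfrac12\Big\{\int_\Omega|v(t)|^2+m|\xi(t)|^2+\omega(t)\cdot{\sf I}\cdot\omega(t)\Big\}
$$
the total kinetic energy. Here $\Omega$ is the region filled by the liquid, and $m$, ${\sf I}$ are the mass and inertia tensor of $\B$. One expects viscosity to exhaust $E$, however large $E(0)$ may be. The problem is to prove this and to find the rate.

In the absence of the body the answer is classical. The weak solutions of Leray \cite{Le} tend to zero in $L^2$ \cite{Mas,Sc}. By Wiegner's theorem \cite{Wi}, they inherit the algebraic decay of the heat flow with the same datum, up to the rate $t^{-5/4}$.

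For the coupled system most results concern small data. When $\B$ is a ball, Ervedoza, Maity and Tucsnak \cite{EMT} obtain decay rates from $L^q$--$L^r$ estimates for the linearized problem. For data in $L^q$ these estimates give $|\xi|+|\omega|=O(t^{-3/(2q)})$; see \cite{HJ} for slip conditions. For a body of arbitrary shape, the return to rest of small solutions is proved by Galdi \cite{Ga23} and, with rates, by Maity and Tucsnak \cite{MT}, in norms that do not control $E$. The center of mass of the solutions in \cite{MT}, and of those in \cite{EMT} with $q<\frac32$, travels a finite distance.

The decay of $E$ was first shown by Galdi \cite{GaK} with the center of mass held fixed, and then by Galdi and Maremonti \cite{GM} for a free body. For data small in $W^{1,2}$, the latter authors prove that $E(t)\to0$ and that, if $v_0\in L^q$ with $q\in(1,2)$,
\begin{equation}\label{old}
\|v(t)\|_2+|\xi(t)|+|\omega(t)|\le C(1+t)^{-\frac{2-q}{4q}}.
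\end{equation}
The only result for large data known to us is due to Maremonti and Palma \cite{MP}. Assuming $v_0\in W^{1,2}$, $|x|\n v_0\in L^2$ and $\curl v_0\in L^1$, they construct a weak solution that is eventually regular and obeys \eqref{old} for $q\in(\frac32,2)$, hence with an exponent below $\frac1{12}$. They also point out that the existence of weak solutions satisfying the strong energy inequality is open.

In this paper we construct such solutions for all data of finite energy, and prove that $E(t)\to0$ for each of them (Theorem \ref{T1}). We then extend Wiegner's theorem to the coupled system, and complement it with pointwise estimates for the motion of the body (Theorem \ref{T2}). In particular, for $v_0\in L^2\cap L^q$ of any size and $q\in[1,2]$, we replace \eqref{old} by
\begin{equation}\label{new}
\|v(t)\|_2\le C(1+t)^{-3\frac{2-q}{4q}},\qquad |\xi(t)|\le C(1+t)^{-\frac3{2q}},\qquad|\omega(t)|\le C(1+t)^{-\frac3{2q}-\frac12},
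\end{equation}
and for $q=1$ we compute the leading terms of $E$ and of the velocity of the center of mass (Theorem \ref{T3}). It follows that the orientation of $\B$ always converges, and that its center of mass travels a finite distance if $q<\frac32$. For every body, the three exponents in \eqref{new}, the threshold $\frac32$ and the limiting rate $t^{-5/4}$ are optimal (Theorem \ref{T4}).

Our method is to compare the solution, in the inertial frame, with smooth fields on the whole space. These are made rigid near the body by cutting off a vector potential, a device familiar from the study of small bodies \cite{HI}. The resulting error involves only the \emph{gradient} of the field, and this makes Schonbek's Fourier splitting \cite{Sc} applicable. For $\xi$ and $\omega$ we use a comparison field that is driven towards the low frequencies of the solution, an idea borrowed from data assimilation \cite{AOT}. We use neither the regularity of the solution nor estimates for the linearized coupled problem.

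The paper is organized as follows. Section 2 contains the notion of solution and two comparison estimates, Propositions \ref{P1} and \ref{P2}. The four theorems are stated and proved in Section 3.

\section{Equations of Motion and Preliminary Results}

Let $\B$ be the closure of a bounded Lipschitz domain with connected complement $\Omega$. We take the density and viscosity of the liquid equal to 1. In a frame attached to $\B$, with origin at the center of mass, the equations are \cite{GaRev}
\begin{equation}\label{NS}
\begin{gathered}
v_t+(v-V)\cdot\n v+\omega\times v=\n\cdot\mathbb T,\qquad \n\cdot v=0\quad\mbox{in }(0,\infty)\times\Omega,\\
v=V:=\xi+\omega\times x\quad\mbox{on }(0,\infty)\times\partial\Omega,\qquad v\to0\quad\mbox{as }|x|\to\infty,\\
m(\dot\xi+\omega\times\xi)=-\int_{\partial\Omega}\mathbb T\cdot n,\qquad {\sf I}\cdot\dot\omega+\omega\times{\sf I}\cdot\omega=-\int_{\partial\Omega}x\times\mathbb T\cdot n,
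\end{gathered}
\end{equation}
with initial data $(v_0,\xi_0,\omega_0)$. Here $\mathbb T=2\mathbb Dv-\pi\mathbb I$, $\mathbb Dv$ is the symmetric part of $\n v$, and $n$ is the outer normal to $\Omega$.

We extend $v$ to $\B$ by $V$. Thus the norms $\|\cdot\|_p$ of $L^p$ and $\|\cdot\|_{j,p}$ of $W^{j,p}$, and the $L^2$ product $(\cdot,\cdot)$, refer to $\R^3$. Let $\rho$ equal 1 in $\Omega$ and the density of the body, assumed positive and bounded, in $\B$. Let $L^2_\sigma$ be the space of solenoidal fields in $L^2(\R^3)$, and ${\sf P}$ the orthogonal projection onto it. Set
$$
\cV:=\{v\in W^{1,2}\cap L^2_\sigma:\ v=\xi_v+\omega_v\times x\mbox{ in }\B\mbox{ for some }\xi_v,\omega_v\in\R^3\}.
$$
The closure $\cH$ of $\cV$ in $L^2$ consists of the fields of $L^2_\sigma$ that are rigid in $\B$, that is, of all data of finite energy. On $\cH$ the energy $E=\frac12(\rho v,v)$ is equivalent to $\|v\|_2^2$. On $\cV$ we have $2\int_\Omega\mathbb Dv:\mathbb D\varphi=(\n v,\n\varphi)$.

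\begin{defi}
A \emph{weak solution} with datum $v_0\in\cH$ is a bounded, weakly continuous function $v:[0,\infty)\to\cH$ with $v(0)=v_0$ and $\n v\in L^2(0,\infty;L^2)$, such that
\begin{equation}\label{weak}
(\rho v,\varphi)\Big|_s^t=\int_s^t\Big[\big(\rho v,\varphi_\tau+(v-V)\cdot\n\varphi+\omega\times\varphi\big)-(\n v,\n\varphi)\Big]d\tau
\end{equation}
for all $0\le s<t$ and all $\varphi\in W^{1,\infty}(s,t;\cV)$ of bounded support. Here $\xi=\xi_v$ and $\omega=\omega_v$. We call $v$ a \emph{Leray solution} if it also satisfies the strong energy inequality
\begin{equation}\label{SEI}
E(t)+\int_s^t\|\n v\|_2^2\,d\tau\le E(s)\qquad\mbox{for all }s\in\cT\mbox{ and }t\ge s,
\end{equation}
where $\cT\subset[0,\infty)$ is a set of full measure containing $0$.
\end{defi}

The solutions considered in \cite{GM} satisfy the energy equality, so they are Leray solutions.

\emph{The letter $c$ denotes constants depending only on the body. The letter $C$ denotes constants that may also depend on $\sup_tE(t)$ and on the numbers $K,\beta$ introduced in Section 3.} For a Leray solution, $\sup_tE(t)=E(0)$.

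Let $B_R(h)$ be the open ball of center $h$ and radius $R$, let $B_R:=B_R(0)$, and fix $R_*\ge1$ with $\B\subset B_{R_*}$. Fix a radial $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$, and put $\chi_R:=\chi(\cdot/R)$. For solenoidal $\psi$, let $\Pi_R\psi$ be $\chi_R\psi$ minus the Bogovski\u{\i} solution of $\n\cdot b=\psi\cdot\n\chi_R$ in $\{R<|x|<2R\}$; see \cite[Section III.3]{GaMon}. The operator $\Pi_R$ is bounded in $W^{j,2}\cap L^2_\sigma$, $j=1,2$, and by scaling $\|\Pi_R\psi-\psi\|_{1,2}\le c\|\psi\|_{W^{1,2}(|x|>R)}$ for $R\ge1$. In particular, fields of bounded support are dense in $\cV$.

Let $S_r$ be the orthogonal projection of $L^2$ onto the functions whose Fourier transform is supported in $\overline{B_r}$. We shall use the elementary inequalities
\begin{gather}
\|S_rf\|_p\le cr^{\frac32-\frac3p}\|f\|_2\quad(2\le p\le\infty),\qquad\|\n S_rf\|_\infty\le cr\|S_rf\|_\infty,\label{Bern}\\
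\|f\|_2^2\le\|S_rf\|_2^2+r^{-2}\|\n f\|_2^2,\label{split}\\
\|\n^je^{t\Delta}f\|_\infty\le ct^{-\frac34-\frac j2}\|f\|_2\quad(0\le j\le3).\label{heat}
\end{gather}

We next pass to the inertial frame. For a weak solution, $\xi$ and $\omega$ are continuous. Define the orientation $Q(t)\in SO(3)$ and the position $h(t)$ of the body by $\dot Qx=Q(\omega\times x)$, $\dot h=Q\xi$, $Q(0)=\mathbb I$, $h(0)=0$, and set
$$
u(t,h+Qx):=Qv(t,x),\qquad\varrho(t,h+Qx):=\rho(x),\qquad\B(t):=h+Q\B .
$$
Then $u(t,y)=\dot h+Q\omega\times(y-h)$ in $\B(t)$, $\|u\|_2=\|v\|_2$ and $\|\n u\|_2=\|\n v\|_2$. By the Sobolev inequality, for $f\in W^{1,2}$,
\begin{equation}\label{loc}
\|f\|_{L^2(B_{2R_*}(h))}\le c\|\n f\|_2 .
\end{equation}
If $\phi\in W^{1,\infty}(s,t;W^{2,2}\cap L^2_\sigma)$ is rigid in $\B(\tau)$ for every $\tau$, then
\begin{equation}\label{weaku}
(\varrho u,\phi)\Big|_s^t=\int_s^t\big[(\varrho u,\phi_\tau+u\cdot\n\phi)-(\n u,\n\phi)\big]d\tau .
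\end{equation}
Indeed, $\varphi(\tau,x):=Q^\top\phi(\tau,h+Qx)$ satisfies $\varphi_\tau-V\cdot\n\varphi+\omega\times\varphi=Q^\top\phi_\tau$. So \eqref{weaku} is \eqref{weak} when $\phi$ has bounded support. In general we use $\Pi_R\phi$ and let $R\to\infty$.

We call $\Phi$ \emph{admissible} on $[s,t]$ if $\Phi\in W^{1,\infty}(s,t;W^{j,2}\cap L^2_\sigma)$ for all $j$. At each time we set
$$
\sigma(\Phi):=|\mathbb D\Phi(h)|+\|\n^2\Phi\|_\infty .
$$

\begin{lemma}\label{L1}
For each admissible $\Phi$ there is an admissible $\cC\Phi$, supported in $B_{2R_*}(h)$ and depending linearly on the restriction of $\Phi$ to this ball, such that
\begin{gather}
\Phi-\cC\Phi=\Phi(h)+\tfrac12\curl\Phi(h)\times(y-h)\quad\mbox{in }B_{R_*}(h),\label{rigid}\\
\|\cC\Phi\|_{1,\infty}\le c\,\sigma(\Phi),\qquad\|\partial_t\cC\Phi\|_\infty\le c\|\n\Phi_t\|_\infty+C\sigma(\Phi).\label{corr}
\end{gather}
\end{lemma}

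\begin{proof}
Write $z=y-h$ and $\Phi^\flat(z):=\Phi(h+z)-\Phi(h)-\frac12\curl\Phi(h)\times z$. This field is solenoidal, so it is the curl of $\Psi(z):=\int_0^1s\,\Phi^\flat(sz)\times z\,ds$. Hence $\cC\Phi(y):=\curl(\chi_{R_*}\Psi)(z)$ satisfies \eqref{rigid}. Since $\Phi^\flat(0)=0$ and $\n\Phi^\flat(z)=\n\Phi(h+z)-\n\Phi(h)+\mathbb D\Phi(h)$, we obtain the first bound in \eqref{corr}, and also $\|\cC\Phi\|_\infty\le c\|\n\Phi\|_\infty$. The second bound then follows from $|\dot h|\le C$ and the identity $\partial_t\cC\Phi=\cC(\Phi_t+\dot h\cdot\n\Phi)-\dot h\cdot\n\cC\Phi$.
\end{proof}

The behavior of $u$ for large times will be governed by the heat flow of the initial momentum,
$$
W(t):=e^{t\Delta}{\sf P}(\rho v_0).
$$
Our first comparison estimate concerns low frequencies and requires no energy inequality.

\begin{prop}\label{P1}
Let $v$ be a weak solution, $\psi=S_1\psi\in L^2_\sigma$, $0\le s<t$ and $\Phi(\tau):=e^{(t-\tau)\Delta}\psi$. Then
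\begin{multline}\label{dual}
\Big|(u(t),\psi)-((\varrho u)(s),\Phi(s))-\int_s^t(u,u\cdot\n\Phi)\,d\tau\Big|\\
\le c\|u(t)\|_2\|\psi\|_\infty+C\|\n\Phi(s)\|_\infty+C\int_s^t\|\n u\|_2\|\n\Phi\|_\infty\,d\tau .
\end{multline}
In particular, with $N(t):=1+\int_0^t(\|u\|_2^2+\|\n u\|_2)\,d\tau$,
\begin{equation}\label{low}
\|S_r(u-W)(t)\|_2\le cr^{\frac32}\|u(t)\|_2+Cr^{\frac52}N(t)\qquad\mbox{for }0<r\le1 .
\end{equation}
\end{prop}

\begin{proof}
Take $\phi=\Phi-\cC\Phi$ in \eqref{weaku}. Since $(u,\Phi_\tau)=(\n u,\n\Phi)$, the expression inside the absolute value in \eqref{dual} equals
\begin{multline*}
-\big(((\varrho-1)u)(t),\psi\big)+(\varrho u,\cC\Phi)\Big|_s^t\\
+\int_s^t\Big[((\varrho-1)u,\Phi_\tau+u\cdot\n\Phi)-(\varrho u,(\partial_\tau+u\cdot\n)\cC\Phi)+(\n u,\n\cC\Phi)\Big]d\tau .
\end{multline*}
All these products are integrals over $B_{2R_*}(h)$. By \eqref{Bern} we have $\sigma(\Phi)+\|\Phi_\tau\|_{1,\infty}\le c\|\n\Phi\|_\infty$ and $\|\n\psi\|_\infty\le c\|\psi\|_\infty$. Thus \eqref{dual} follows from \eqref{corr}, \eqref{loc} and $\|u\|_2\le C$.

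If $\psi=S_r\psi$ and $\|\psi\|_2=1$, then $\|\psi\|_\infty\le cr^{3/2}$ and $\|\n\Phi\|_\infty\le cr^{5/2}$. Moreover $(\rho v_0,\Phi(0))=(W(t),\psi)$. Taking $s=0$ and the supremum over such $\psi$, we get \eqref{low}.
\end{proof}

The second comparison estimate is a relative energy inequality.

\begin{prop}\label{P2}
Let $v$ be a Leray solution, $s\in\cT$, and $\Phi$ admissible on $[s,t]$. Set $w:=u-\Phi+\cC\Phi$ and $\cE:=\frac12(\varrho w,w)$. Then $\cE$ is equivalent to $\|w\|_2^2$, and
\begin{multline}\label{rel}
\cE(t)+\frac12\int_s^t\|\n w\|_2^2\,d\tau\le\cE(s)-\int_s^t(\Phi_\tau-\Delta\Phi,w)\,d\tau\\
+C\int_s^t\Big[\sigma(\Phi)^2+\|\Phi_\tau\|_{1,\infty}^2+\|u\|_2\|\n\Phi\|_\infty\|w\|_2\Big]d\tau .
\end{multline}
\end{prop}

\begin{proof}
The equivalence holds because $w$ is rigid in $\B(\tau)$. Let $\phi=\Phi-\cC\Phi$. Since $u$ is solenoidal and $\varrho-1$ is transported by the rigid motion, $\frac12(\varrho\phi,\phi)|_s^t=\int_s^t(\varrho\phi,\phi_\tau+u\cdot\n\phi)\,d\tau$. We add this identity to \eqref{SEI} and subtract \eqref{weaku}, to find
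$$
\cE(t)+\int_s^t\|\n w\|_2^2\,d\tau\le\cE(s)-\int_s^t\big[(\varrho w,\phi_\tau+u\cdot\n\phi)+(\n\phi,\n w)\big]d\tau .
$$
The last integrand equals
$$
(\Phi_\tau-\Delta\Phi,w)+(\varrho w,u\cdot\n\Phi)+\Big\{((\varrho-1)w,\Phi_\tau)-(\varrho w,(\partial_\tau+u\cdot\n)\cC\Phi)-(\n\cC\Phi,\n w)\Big\}.
$$
By \eqref{corr} and \eqref{loc}, the term in braces is at most $C(\sigma(\Phi)+\|\Phi_\tau\|_{1,\infty})\|\n w\|_2$ in absolute value. Young's inequality gives \eqref{rel}.
\end{proof}

Finally, we record the form of Gronwall's lemma suited to \eqref{SEI} and \eqref{rel}.

\begin{lemma}\label{L2}
Let $s_0\in\cT$. On $[s_0,\infty)$ let $f,g$ be measurable and locally bounded, and let $a\ge0$ be continuous. Suppose that $f(t)+\int_s^taf\le f(s)+\int_s^tg$ whenever $s\in\cT$ and $s_0\le s\le t$. Then $f\le F$ on $[s_0,\infty)$, where $F'+aF=g$ and $F(s_0)=f(s_0)$.
\end{lemma}

\begin{proof}
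The function $D=f-F$ satisfies $D(t)\le D(s)-\int_s^taD$. Given $t$, let $s^*$ be the supremum of the set $\{s\in\cT\cap[s_0,t]:D(s)\le0\}$. Then $D>0$ a.e.\ in $(s^*,t)$. Letting $s\to s^*$ within this set, we get $D(t)\le0$.
\end{proof}

\section{Main Results}

\subsection{Initial datum of finite energy}

\begin{tho}\label{T1}
Let $v_0\in\cH$.
\begin{itemize}
\item[\rm(i)] There exists a Leray solution with datum $v_0$.
\item[\rm(ii)] As $t\to\infty$, every weak solution satisfies $\int_t^{t+1}E\,d\tau\to0$, and every Leray solution satisfies $E(t)\to0$.
\end{itemize}
\end{tho}

\begin{proof}[Proof of {\rm(i)}]
As in \cite{Le}, the main point is that the approximating solutions lose no energy at spatial infinity.

\emph{Step 1: approximation.} Let $J_n$ be a mollifier of radius $1/n$, $n\in\mathbb N$. For $v\in\cV$, with $\xi=\xi_v$ and $\omega=\omega_v$, put
$$
a:=\chi_n\,\omega\times x,\qquad b:=J_nv-\xi-a,\qquad F_n(v):=b\cdot\n v+\rho\chi_n\,\omega\times v .
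$$
Since $\chi_n$ is radial, $a$ and $b$ are solenoidal in $\R^3$, and they are bounded. Hence $(F_n(v),v)=0$ and $\|F_n(v)\|_2\le c_n\|v\|_2\|v\|_{1,2}$. Galerkin's method therefore gives a global solution $v^n\in L^\infty(0,\infty;\cH)\cap L^2_{loc}([0,\infty);\cV)$ of
\begin{equation}\label{app}
\frac d{dt}(\rho v^n,\varphi)+(\n v^n,\n\varphi)+(F_n(v^n),\varphi)=0\quad\mbox{for all }\varphi\in\cV,\qquad v^n(0)=v_0 .
\end{equation}
To pass to the limit in the Galerkin scheme, note that a subsequence converges weakly in $\cH$ at every time. The corresponding fields $b$ then converge pointwise and boundedly.

By \eqref{app}, $v^n_t\in L^2(0,T;\cV')$ for all $T$, where $\cH$ carries the product $(\rho\,\cdot,\cdot)$. Consequently $v^n\in C([0,\infty);\cH)$, and $v^n$ satisfies \eqref{SEI} with equality for all $0\le s\le t$.

\emph{Step 2: estimate at infinity.} Let $4R_*\le R\le n/2$ and $\theta:=1-\chi_R$. We claim that
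\begin{equation}\label{tail}
\sup_{t\le T}\|\theta v^n(t)\|_2^2\le C_T\big(\|\theta v_0\|_2^2+R^{-\frac12}\big),
\end{equation}
with $C_T$ independent of $n$ and $R$. We drop the index $n$ from $v^n$.

For a vector distribution $f$ define $\cK f:=\curl\big[(4\pi|x|)^{-1}*(\chi_{R_*}\curl f)\big]$. If $f=f_0+\n\cdot f_1$, moving all derivatives onto the kernel and the cut-off gives
\begin{equation}\label{K}
|\cK f(x)|+|x||\n\cK f(x)|\le c|x|^{-2}\int_{B_{2R_*}}(|f_0|+|f_1|)\qquad\mbox{for }|x|\ge4R_* .
\end{equation}
Now let $f:=\Delta v-b\cdot\n v-\chi_n\,\omega\times v$ and $G:=v(t)-v_0-\int_0^tf\,d\tau\in W^{-1,2}(\R^3)$. Testing \eqref{app} with curls of fields in $C_0^\infty(\Omega)$ shows that $\curl G=0$ in $\Omega$. Thus $\curl G=\chi_{R_*}\curl G$. Since ${\sf P}=\curl(-\Delta)^{-1}\curl$, we obtain ${\sf P}G=\cK G$. In other words, with $\kappa:=\cK v$, the solenoidal field $z:=v-\kappa$ satisfies
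$$
z_t={\sf P}f-\cK f .
$$
To compute ${\sf P}f$, write
$$
f=\big[\Delta v+\xi\cdot\n v+a\cdot\n v-v\cdot\n a\big]-J_nv\cdot\n v+(v\cdot\n\chi_n)\,\omega\times x .
$$
The field in brackets is solenoidal. Hence ${\sf P}f=\Delta v-b\cdot\n v-\n p+g$, where
$$
p:=(-\Delta)^{-1}\partial_i\partial_j\big((J_nv)_iv_j\big),\qquad g:=-v\cdot\n a+{\sf P}\big[(v\cdot\n\chi_n)\,\omega\times x\big].
$$
We have $\|p\|_2\le c\|v\|_4^2$. Also $\|\theta g\|_2\le C\|\theta v\|_2$, because $|\n a|\le C$, $|x||\n\chi_n|\le c$, and $\theta=1$ on the support of $\n\chi_n$. By \eqref{K},
$$
\|\theta\kappa\|_2\le CR^{-\frac12},\qquad|\theta\n\kappa|+|\n(\theta^2\kappa)|\le C|x|^{-3}\mathbf 1_{|x|\ge R},\qquad\|\theta\cK f\|_2\le CR^{-\frac12}(1+\|\n v\|_2).
$$
Since $\theta z\in L^2(0,T;W^{1,2})$ and $\theta z_t\in L^2(0,T;W^{-1,2})$, we may multiply the equation for $z$ by $\theta^2z$. This gives
\begin{align*}
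\frac12\frac d{dt}\|\theta z\|_2^2={}&-(\n v,\n(\theta^2z))+\tfrac12(|v|^2,b\cdot\n\theta^2)-(v,b\cdot\n(\theta^2\kappa))\\
&+(p,z\cdot\n\theta^2)+(g-\cK f,\theta^2z).
\end{align*}
We bound the five terms on the right from above.
\begin{itemize}
\item The first is at most $CR^{-1}\|\n v\|_2$, after discarding $-\|\theta\n v\|_2^2$.
\item The second is at most $CR^{-1}(1+\|v\|_3^3)$, because $a\cdot\n\theta=0$.
\item The third is at most $CR^{-1/2}$, because $|b|\le|J_nv|+C(1+|x|)$.
\item The fourth is at most $CR^{-1}\|v\|_4^2$.
\item The fifth is at most $C\|\theta z\|_2^2+CR^{-1/2}(1+\|\n v\|_2)$.
\end{itemize}
Since $\|v\|_3^3+\|v\|_4^2\le C\|\n v\|_2^{3/2}$, we arrive at
$$
\frac d{dt}\|\theta z\|_2^2\le C\|\theta z\|_2^2+CR^{-\frac12}(1+\|\n v\|_2^2).
$$
Gronwall's lemma, the energy equality and the bound on $\theta\kappa$ yield \eqref{tail}.

\emph{Step 3: passage to the limit.} If $\varphi\in\cV$ has bounded support, then $|(F_n(v^n),\varphi)|\le C_\varphi(1+\|\n v^n\|_2^{3/2})$. So the functions $(\rho v^n,\varphi)$ are equicontinuous. Hence a subsequence converges to some $v$ weakly in $\cH$, locally uniformly in time, and weakly in $L^2(0,T;\cV)$ for all $T$. By Friedrichs' lemma it converges strongly in $L^2((0,T)\times B_R)$ for all $T$ and $R$. This suffices to pass from \eqref{app} to \eqref{weak}. The factor $\rho$ may be inserted in the convective term because $v-V=0$ in $\B$.

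By \eqref{tail}, the convergence is in fact strong in $L^2((0,T)\times\R^3)$. Along a further subsequence, $v^n(s)\to v(s)$ in $L^2$ for a.a.\ $s>0$ and for $s=0$. For these $s$, the energy equality for $v^n$ and weak lower semicontinuity give \eqref{SEI}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use \eqref{dual} with $\psi=S_r\psi$, $\|\psi\|_2=1$, $r\le1$. By \eqref{Bern} we have $\|\n\Phi\|_\infty\le c\|\n\Phi\|_2$ and
$$
|(u,u\cdot\n\Phi)|\le\|u\|_2\|u\|_6\|\n\Phi\|_3\le C\|\n u\|_2\|\n\Phi\|_2 .
$$
Since $\int_s^t\|\n\Phi\|_2^2\,d\tau\le\frac12$, it follows that
$$
\|S_ru(t)\|_2\le\|e^{(t-s)\Delta}(\varrho u)(s)\|_2+Cr^{\frac32}+C\Big(\int_s^\infty\|\n u\|_2^2\,d\tau\Big)^{\frac12}.
$$
Letting $t\to\infty$ and then $s\to\infty$, we get $\limsup_{t\to\infty}\|S_ru(t)\|_2\le Cr^{3/2}$. By \eqref{split}, $\limsup_{t\to\infty}\int_t^{t+1}E\,d\tau\le Cr^3$, and $r$ is arbitrary. For a Leray solution we have, in addition, $E(t+1)\le\int_t^{t+1}E\,d\tau$.
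\end{proof}

\begin{rem}
The first statement in (ii) is the analogue of a theorem of Masuda \cite{Mas}. We do not know whether the pointwise statements of this paper hold for weak solutions that fail to satisfy \eqref{SEI}.
\end{rem}

\subsection{Initial datum with algebraically decaying heat flow}

For $t\ge1$, let $d_\beta(t)$ denote $t^{-\frac14-2\beta}$ if $\beta<\frac12$, $t^{-\frac54}\log(2+t)$ if $\beta=\frac12$, and $t^{-\frac54}$ if $\beta>\frac12$. Note that $d_\beta(t)=o(t^{-\beta})$ for $0\le\beta<\frac54$.

\begin{tho}\label{T2}
Let $v_0\in\cH$, and suppose that $\|W(t)\|_2\le K(1+t)^{-\beta}$ for all $t\ge0$, with $\beta\in[0,\frac54]$. Then every Leray solution satisfies, for all $t\ge0$,
\begin{equation}\label{rates}
\|v(t)\|_2\le C(1+t)^{-\beta},\qquad|\xi(t)|\le C(1+t)^{-\beta-\frac34},\qquad|\omega(t)|\le C(1+t)^{-\beta-\frac54},
\end{equation}
and, for all $t\ge1$,
\begin{equation}\label{asym}
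\|u(t)-W(t)\|_2\le Cd_\beta(t),\qquad|\dot h(t)-W(t,0)|\le Ct^{-1-\min\{\beta,1\}} .
\end{equation}
If moreover $\beta<\frac54$ and $\mathbb DW(t,0)=o(t^{-\beta-\frac54})$, then
\begin{equation}\label{spin}
Q(t)\omega(t)=\tfrac12\curl W(t,0)+o(t^{-\beta-\frac54}).
\end{equation}
\end{tho}

We begin with the two $L^2$ estimates. The first contains a time scale $T$, which will be useful in the proof of Theorem \ref{T4}.

\begin{lemma}\label{L3}
There is $T_0\ge1$, depending only on the body, with the following property. Let $T\ge T_0$ and $\langle t\rangle:=1+t/T$, and suppose that $\|W(t)\|_2\le K\langle t\rangle^{-\beta}$ with $\beta\in[0,\frac54]$. Then every Leray solution satisfies $\|u(t)\|_2\le C\langle t\rangle^{-\beta}$. If $\beta>\frac12$, then also $\int_0^\infty\|\n u\|_2\,dt\le CT^{1/2}$. The constants do not depend on $T$.
\end{lemma}

\begin{proof}
Insert \eqref{low} in \eqref{split}. For $r\le r_0$, with $r_0\le1$ depending only on the body, the term $cr^3\|u\|_2^2$ can be absorbed on the left. We get
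$$
E\le c_1r^{-2}\|\n u\|_2^2+C\big(\|W\|_2^2+r^5N^2\big),
$$
with $c_1\ge1$ depending only on the body. Put $T_0:=3c_1r_0^{-2}$ and choose $r^2=3c_1/(T+t)$. Then \eqref{SEI} and Lemma \ref{L2}, with $a=3/(T+t)$, give
$$
(T+t)^3E(t)\le T^3E(0)+C\int_0^t(T+s)^2\big[\|W(s)\|_2^2+(T+s)^{-\frac52}N(s)^2\big]ds .
$$
Therefore, for $\nu\ge0$,
\begin{equation}\label{boot}
N(t)\le CT\langle t\rangle^\nu\ \mbox{ for all }t\quad\Longrightarrow\quad\|u(t)\|_2\le C\langle t\rangle^{-\min\{\beta,\frac54-\nu\}} .
\end{equation}
Conversely, suppose that $\|u(t)\|_2\le C\langle t\rangle^{-\gamma}$ for all $t$. By \eqref{SEI}, $\int_t^\infty\|\n u\|_2^2\le C\langle t\rangle^{-2\gamma}$. On the intervals $I_j:=\{2^j\le\langle t\rangle\le2^{j+1}\}$, $j\ge0$, of length $2^jT$, the Schwarz inequality then gives
\begin{equation}\label{dyad}
\int_{I_j}\|u\|_2^2\,dt+\Big(\int_{I_j}\|\n u\|_2\,dt\Big)^2\le CT\,2^{j(1-2\gamma)} .
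\end{equation}
So the hypothesis of \eqref{boot} holds with $\nu=1-2\gamma$ if $\gamma<\frac12$, and with $\nu=0$ if $\gamma>\frac12$. Starting from $\gamma=0$ we obtain in turn $\gamma=\min\{\beta,\frac14\}$, $\gamma=\min\{\beta,\frac34\}$ and $\gamma=\beta$, stopping as soon as $\beta$ is reached. The bound on $\int_0^\infty\|\n u\|_2$ follows from \eqref{dyad}.
\end{proof}

\begin{lemma}\label{L4}
Under the assumptions of Theorem \ref{T2}, the first estimates in \eqref{rates} and \eqref{asym} hold.
\end{lemma}

\begin{proof}
The first estimate in \eqref{rates} is Lemma \ref{L3} with $T=T_0$. By \eqref{dyad} with $\gamma=\beta$ and the definition of $d_\beta$,
\begin{equation}\label{dd}
t^{-\frac54}N(t)+t^{-\beta-\frac34}+t^{-2\beta-\frac14}\le Cd_\beta(t)\qquad\mbox{for }t\ge1 .
\end{equation}
By \eqref{heat},
\begin{equation}\label{Winf}
\|\n^jW(t)\|_\infty\le Ct^{-\beta-\frac34-\frac j2}\qquad(0\le j\le3).
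\end{equation}
We apply Proposition \ref{P2} with $\Phi=W$. Let $c_2\ge1$ be such that $\cE\le c_2\|w\|_2^2$, and for $t\ge8c_2$ take $r^2=8c_2/t$. By \eqref{corr} and \eqref{Winf}, $\|\cC W\|_2\le Ct^{-\beta-5/4}$. Hence \eqref{low} and \eqref{dd} give $\|S_rw\|_2\le Cd_\beta$, and \eqref{split} gives
$$
\tfrac12\|\n w\|_2^2\ge4t^{-1}(\cE-Cd_\beta^2).
$$
The last term of \eqref{rel} has an integrand bounded by $Ct^{-2\beta-5/2}+Ct^{-2\beta-5/4}\|w\|_2$, which is at most $t^{-1}(\cE+Cd_\beta^2)$. Lemma \ref{L2}, with $a=3/t$ and $s_0\in\cT\cap[8c_2,8c_2+1]$, now yields
$$
t^3\cE(t)\le C+C\int_{s_0}^ts^2d_\beta(s)^2\,ds\le Ct^3d_\beta(t)^2 .
$$
This proves the claim for $t\ge s_0$. For $1\le t\le s_0$ it is obvious.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\lambda\in(0,1]$, to be chosen small, and define
$$
U(t):=\lambda^2\int_0^te^{-\lambda^2(t-s)}e^{(t-s)\Delta}S_\lambda u(s)\,ds .
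$$
Then $U=S_\lambda U$ is admissible, and
\begin{equation}\label{nudge}
U_t-\Delta U=\lambda^2S_\lambda(u-U),\qquad U(0)=0 .
\end{equation}
Constants depending on $\lambda$ are denoted by $C_\lambda$. From the definition and Lemma \ref{L4}, $\|U(t)\|_2\le C_\lambda(1+t)^{-\beta}$. Set
$$
w:=u-U+\cC U,\qquad\delta:=\|u-U\|_2,\qquad g:=\|\n U\|_\infty,\qquad\sigma:=\sigma(U).
$$
By \eqref{Bern} and \eqref{corr}, $g$ is bounded, $\sigma\le cg$ and $|\delta-\|w\|_2|\le c\sigma$. By \eqref{rigid}, in $\B(t)$ we have $w=\dot h-U(h)+(Q\omega-\frac12\curl U(h))\times(y-h)$. Therefore
\begin{equation}\label{body}
|\dot h-U(h)|+|Q\omega-\tfrac12\curl U(h)|\le c\|w\|_2\le c(\delta+\sigma).
\end{equation}

\emph{Step 1: $\delta$ is controlled by $\n U$.} From \eqref{nudge}, \eqref{corr} and \eqref{Bern},
\begin{gather*}
-(U_t-\Delta U,w)=-\lambda^2\|S_\lambda w\|_2^2+\lambda^2(\cC U,S_\lambda w)\le-\tfrac12\lambda^2\|S_\lambda w\|_2^2+c\sigma^2,\\
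\|U_t\|_{1,\infty}\le c\|U_t\|_\infty\le c\sigma+c\lambda^{\frac72}\|w\|_2 .
\end{gather*}
By \eqref{split}, $\|\n w\|_2^2+\lambda^2\|S_\lambda w\|_2^2\ge\lambda^2\|w\|_2^2$. Finally, $C\|u\|_2\,g\,\|w\|_2\le\frac18\lambda^2\|w\|_2^2+C\lambda^{-2}\|u\|_2^2g^2$. We insert these bounds in \eqref{rel} with $\Phi=U$. For $\lambda$ so small that $C\lambda^7\le\frac18\lambda^2$, we get
$$
\cE(t)+\frac{\lambda^2}4\int_s^t\|w\|_2^2\,d\tau\le\cE(s)+C\int_s^t\big(\sigma^2+\lambda^{-2}\|u\|_2^2g^2\big)d\tau .
$$
By Lemma \ref{L2},
$$
\cE(t)\le E(0)e^{-c\lambda^2t}+C\int_0^te^{-c\lambda^2(t-s)}\big(\sigma^2+\lambda^{-2}\|u\|_2^2g^2\big)ds .
$$
The contribution of $(0,t/2)$ decays exponentially. Hence
\begin{equation}\label{A}
\delta(t)\le C_\lambda t^{-3}+C\sup_{[t/2,t]}\big(\lambda^{-1}\sigma+\lambda^{-2}\|u\|_2\,g\big)\qquad\mbox{for }t>0 .
\end{equation}

\emph{Step 2: $\n U$ is controlled by $\delta$.} Let $Y$ be either $U$ or $Z:=U-W$. In both cases
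\begin{equation}\label{Duh}
Y(t)=e^{\frac t2\Delta}Y(t/2)+\lambda^2\int_{t/2}^te^{(t-s)\Delta}S_\lambda(u-U)(s)\,ds .
\end{equation}
By \eqref{Bern} and \eqref{heat}, $\|\n e^{\tau\Delta}S_\lambda f\|_{1,\infty}\le c\min\{\lambda^{5/2},\tau^{-5/4}\}\|f\|_2$. The integral of this minimum over $\tau>0$ equals $5\lambda^{1/2}$. Therefore
\begin{equation}\label{Bb}
\|\n Y(t)\|_{1,\infty}\le ct^{-\frac54}\|Y(t/2)\|_2+c\lambda^{\frac52}\sup_{[t/2,t]}\delta\qquad\mbox{for }t\ge1 .
\end{equation}

\emph{Step 3: the rates.} Combining \eqref{A} with \eqref{Bb} for $Y=U$, we find
$$
g(t)\le C_\lambda t^{-\beta-\frac54}+C\lambda^{\frac12}\sup_{[t/4,t]}g\qquad\mbox{for }t\ge1 .
$$
Thus the finite quantity $\mu(t):=\sup_{s\le t}s^{\beta+5/4}g(s)$ satisfies $\mu\le C_\lambda+4^{5/2}C\lambda^{1/2}\mu$. For $\lambda$ small enough, $\mu$ is therefore bounded, and by \eqref{A}
\begin{equation}\label{gd}
g(t)+\sigma(t)+\delta(t)\le C_\lambda(1+t)^{-\beta-\frac54}.
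\end{equation}
Together with \eqref{body}, this proves the estimate for $\omega$ in \eqref{rates}.

Next, $\|Z\|_2\le\delta+\|u-W\|_2\le C_\lambda d_\beta$. So \eqref{Duh}, \eqref{heat} and \eqref{gd} give, for $t\ge2$,
$$
\|Z(t)\|_\infty\le C_\lambda\big(t^{-\frac34}d_\beta(t)+t^{-\beta-1}\big)\le C_\lambda t^{-1-\min\{\beta,1\}} .
$$
By \eqref{body} and \eqref{gd}, the same bound holds for $|\dot h-W(t,h)|$. In view of \eqref{Winf} and the boundedness of $\xi$, this proves the estimate for $\xi$ in \eqref{rates}. In particular $|h(t)|\le C_\lambda t^{1/4}$, so that $|W(t,h)-W(t,0)|\le C_\lambda t^{-\beta-1}$. The second estimate in \eqref{asym} follows.

\emph{Step 4: proof of \eqref{spin}.} Write $[f]:=\limsup_{t\to\infty}t^{\beta+5/4}f(t)$. By \eqref{gd}, $[g]$, $[\sigma]$ and $[\delta]$ are finite. Since $\|u(t)\|_2\to0$ by Theorem \ref{T1}, and $\|Z(t)\|_2=o(t^{-\beta})$, from \eqref{A} and \eqref{Bb} we get
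$$
[\delta]\le C\lambda^{-1}[\sigma],\qquad\big[\|\n Z\|_{1,\infty}\big]\le c\lambda^{\frac52}[\delta].
$$
By \eqref{Winf}, $|\n W(t,h)-\n W(t,0)|+\|\n^2W\|_\infty=O(t^{-\beta-3/2})$. The hypothesis on $\mathbb DW(t,0)$ then gives $[\sigma(W)]=0$. Hence $[\sigma]\le[\sigma(Z)]\le C\lambda^{3/2}[\sigma]$. For $\lambda$ small this forces $[\sigma]=[\delta]=[\|\n Z\|_{1,\infty}]=0$, and \eqref{spin} follows from \eqref{body}.

The three smallness conditions on $\lambda$ involve only constants of type $C$. Once $\lambda$ is fixed, $C_\lambda$ is of this type too.
\end{proof}

\subsection{Initial datum in $L^q$, $q\in[1,2]$}

\begin{tho}\label{T3}
Let $v_0\in\cH\cap L^q$, $q\in[1,2]$. Then every Leray solution satisfies \eqref{new} for all $t\ge0$, with $C$ depending only on the body, $q$, $\|v_0\|_2$ and $\|v_0\|_q$. Moreover:
\begin{itemize}
\item[\rm(i)] If $q>1$, each of the three quantities in \eqref{new} is $o$ of its bound as $t\to\infty$.
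\item[\rm(ii)] If $q=1$ and $M:=\int_\B(\rho-1)(\xi_0+\omega_0\times x)\,dx$, then
$$
\lim_{t\to\infty}t^{\frac32}E(t)=\frac{|M|^2}{3(8\pi)^{3/2}},\qquad\lim_{t\to\infty}t^{\frac32}\dot h(t)=\frac M{12\pi^{3/2}},\qquad\lim_{t\to\infty}t^2\omega(t)=0 .
$$
\item[\rm(iii)] In all cases $\omega\in L^1(0,\infty)$, so that $Q(t)$ has a limit. If $q<\frac32$, then also $\xi\in L^1(0,\infty)$, so that $h(t)$ has a limit.
\end{itemize}
\end{tho}

\begin{proof}
Let $\beta:=\frac3{2q}-\frac34\in[0,\frac34]$. Then $\|W(t)\|_2\le\|e^{t\Delta}(\rho v_0)\|_2\le c(\|v_0\|_2+\|v_0\|_q)(1+t)^{-\beta}$. So Theorem \ref{T2} gives \eqref{new}, and (iii) follows.

If $q>1$, then $\|e^{t\Delta}(\rho v_0)\|_q\to0$, and so $\|W(t)\|_2=o(t^{-\beta})$. By \eqref{heat}, $W(t,0)=o(t^{-\beta-3/4})$ and $\n W(t,0)=o(t^{-\beta-5/4})$. Now (i) follows from \eqref{asym} and \eqref{spin}.

Let $q=1$. An integrable solenoidal field on $\R^3$ has zero mean, so $\int\rho v_0=M$. Define
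$$
W_M(t,y):=(2\pi)^{-3}\int e^{ik\cdot y-t|k|^2}\Big(M-\frac{k\cdot M}{|k|^2}\,k\Big)dk .
$$
The Fourier transform of $\rho v_0$ is bounded and continuous, whence $\|W-W_M\|_2=o(t^{-3/4})$. By \eqref{heat}, $\|W-W_M\|_\infty=o(t^{-3/2})$ and $\|\n(W-W_M)\|_\infty=o(t^{-2})$. Averaging over spheres in $k$, we compute
$$
\|W_M(t)\|_2^2=\tfrac23|M|^2(8\pi t)^{-\frac32},\qquad W_M(t,0)=\tfrac23(4\pi t)^{-\frac32}M,\qquad\n W_M(t,0)=0 .
$$
Since $E=\frac12\|u\|_2^2+O(|\xi|^2+|\omega|^2)$, (ii) follows from \eqref{asym} and \eqref{spin}.
\end{proof}

\begin{rem}
The second limit in (ii) is the $t^{-3/2}$ ``long-time tail'' known in statistical physics since \cite{AW}. Here it holds for the nonlinear problem, for any shape and for data of any size. For a homogeneous body $M=(m-|\B|)\xi_0$. Thus, for integrable data with $\xi_0\ne0$, a homogeneous body lighter than the liquid ends up moving in the direction opposite to $\xi_0$.
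\end{rem}

\subsection{Initial data for which the rates are attained}

\begin{tho}\label{T4}
For every body there are smooth data $v_0\in\cV$, vanishing near $\B$, of each of the following three kinds. The conclusions hold for all corresponding Leray solutions.
\begin{itemize}
\item[\rm(i)] Given $\beta\in(0,\frac54)$: $v_0=O(|x|^{-2\beta-\frac32})$, $\|v_0\|_{1,2}$ is as small as we please, and each of $t^\beta\|v(t)\|_2$, $t^{\beta+\frac34}|\xi(t)|$, $t^{\beta+\frac54}|\omega(t)|$ stays between two positive constants for large $t$.
\item[\rm(ii)] $v_0\in L^{3/2}$, and $|h(t)|\to\infty$.
\item[\rm(iii)] Given $\beta>\frac54$: $v_0$ has compact support and $\|W(t)\|_2=O(t^{-\beta})$, but $\liminf_{t\to\infty}t^{\frac54}\|v(t)\|_2>0$.
\end{itemize}
\end{tho}

The datum in (i) belongs to $L^q$ whenever $\beta>\frac3{2q}-\frac34$. Hence no exponent in \eqref{new} can be increased, even for small data. By (ii) and (iii), the restrictions $q<\frac32$ in Theorem \ref{T3} and $\beta\le\frac54$ in Theorem \ref{T2} are necessary.

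\begin{proof}
Let ${\sf e}$ be a unit vector and $\Gamma_t$ the heat kernel. For a smooth, bounded radial function $f$, an integration by parts gives
\begin{equation}\label{rad}
\big(e^{t\Delta}\curl(f\,{\sf e}\times x)\big)(0)=\frac{\sf e}{3t}\int|x|^2\Gamma_t\,f\,dx .
\end{equation}
If $f=|x|^{-\gamma}$ for large $|x|$, with $0<\gamma<5$, this is asymptotic to a positive multiple of $t^{-\gamma/2}{\sf e}$.

(i) Let $\alpha:=2\beta+\frac32\in(\frac32,4)$, $f:=(1-\chi_{R_*})|x|^{-\alpha}$, $A:=f\,({\sf e}\times x+|x|{\sf e})$ and $v_0:=\curl A$. The argument applies equally to any nonzero multiple of $v_0$. We have $W=e^{t\Delta}v_0$, and so
$$
\|W(t)\|_2\le ct^{-\frac54}\|\chi_{\sqrt t}A\|_1+\|\curl((1-\chi_{\sqrt t})A)\|_2\le Ct^{-\beta}.
$$
Moreover $v_0=\curl(f\,{\sf e}\times x)+f_1\,{\sf e}\times x$, where $f_1$ is radial and equals $(\alpha-1)|x|^{-\alpha-1}$ for large $|x|$. The heat flow of the first term is even in $x$. That of the second is again a radial function times ${\sf e}\times x$. Therefore $\mathbb DW(t,0)=0$.

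By \eqref{rad}, applied to $f$ and to $f_1$, the quantities $|W(t,0)|$ and $|\curl W(t,0)|$ are asymptotic to positive multiples of $t^{-\beta-3/4}$ and $t^{-\beta-5/4}$. Also $t^{3/4}|W(2t,0)|\le c\|W(t)\|_2$ by \eqref{heat}. The claim now follows from Theorem \ref{T2}.

(ii) Let $v_0:=\curl(f\,{\sf e}\times x)$ with $f:=(1-\chi_{2R_*})|x|^{-2}(\log|x|)^{-1}$. Then $v_0\in\cV\cap L^{3/2}$. Restricting the integral in \eqref{rad} to $\sqrt t<|x|<2\sqrt t$, we find ${\sf e}\cdot W(t,0)\ge c\,(t\log t)^{-1}$ for large $t$. By \eqref{asym} with $\beta=\frac14$, $\dot h-W(t,0)$ is integrable on $(1,\infty)$. Hence ${\sf e}\cdot h(t)\to\infty$.

(iii) As in the problem without a body \cite{MS}, the obstruction to faster decay is the anisotropy of $\int_0^\infty\!\int u\otimes u$. Choose a nonzero $\eta\in C_0^\infty(\{1<|x|<2\})$ and an integer $j\ge\beta$, and set
$$
\psi_0:=\Delta^j(\partial_2\eta,-\partial_1\eta,0),\qquad v_0:=L^{-\frac32}\psi_0(\cdot/L),\qquad L\ge\max\{2R_*,T_0^{1/2}\}.
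$$
The energy $E(0)$ does not depend on $L$, and neither do the constants below. We have $\|W(t)\|_2=\|e^{L^{-2}t\Delta}\psi_0\|_2\le C(1+t/L^2)^{-\beta}$. Lemma \ref{L3}, with $T=L^2$ and exponent $\frac54$, gives
\begin{equation}\label{LL}
\|u(t)\|_2\le C(1+t/L^2)^{-\frac54},\qquad\int_0^\infty\|\n u\|_2\,dt\le CL .
\end{equation}
By scaling, $\|\n W(t)\|_{2,\infty}\le CL^{-5/2}(1+t/L^2)^{-5/4}$. We apply Proposition \ref{P2} with $\Phi=W$ and $s=0$. Here $\cE(0)=0$, because $v_0=0$ in $B_{2R_*}$, and $\|w\|_2\le C$. We obtain $\sup_t\|u(t)-W(t)\|_2^2\le CL^{-1/2}$.

Let ${\sf A}:={\rm diag}(1,1,-2)$. The third component of $W$ vanishes, so $(W,{\sf A}W)=\|W\|_2^2$. By \eqref{LL} and dominated convergence in the variable $t/L^2$,
\begin{equation}\label{aniso}
\lim_{L\to\infty}L^{-2}\int_0^\infty(u,{\sf A}u)\,dt=\int_0^\infty\|e^{t\Delta}\psi_0\|_2^2\,dt>0,
\end{equation}
uniformly with respect to the choice of the Leray solution.

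Now let $\vartheta=S_1\vartheta$ be a real Schwartz function with $\vartheta(0)=1$. Define the solenoidal Schwartz field $\Theta=S_1\Theta$ by $e^\Delta\Theta=\curl(\frac13\vartheta\,{\sf A}y\times y)$. Then $\n e^\Delta\Theta(0)={\sf A}$. For $t\ge1$ we use \eqref{dual} with $s=0$ and $\psi:=\sqrt t\,\Theta(\cdot/\sqrt t)$. We have $\|\psi\|_2=ct^{5/4}$ and, by \eqref{LL}, $\|u(t)\|_2\|\psi\|_\infty\to0$ as $t\to\infty$. Furthermore,
$$
\n\Phi(\tau,y)=\big(\n e^{(1-\tau/t)\Delta}\Theta\big)(y/\sqrt t)
$$
is bounded by $c$ and tends pointwise to ${\sf A}$. Since $u\in L^2((0,\infty)\times\R^3)$, dominated convergence and \eqref{LL} give
$$
c\,\liminf_{t\to\infty}t^{\frac54}\|u(t)-W(t)\|_2\ge\int_0^\infty(u,{\sf A}u)\,dt-CL .
$$
By \eqref{aniso}, the right-hand side is positive if $L$ is large. Since $t^{5/4}\|W(t)\|_2\to0$, the proof is complete.
\end{proof}

\end{document}
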